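\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\wm}{\omega_{\rm max}}

\begin{document}

\title{Shape of the Ioffe-Regel barrier in the mass-spring chain of amorphous solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find analytically the barrier that controls the damping of plane waves in the mass-spring chain representation of an amorphous solid. In the random matrix theory with a small relative excess of bonds $\varkappa$, the masses and springs are given by a single Fredholm determinant, with a controlled error. The barrier starts with a plateau. Its height is the squared Ioffe-Regel frequency $\omega_c^2$, and its length is $(\wm/8\omega_c)\ln(1/\varkappa)$ sites. The plateau ends with a train of soliton wells, which reach $-\omega_c^2$ and are followed by a decaying cnoidal wave. We obtain the positions of the wells and the amplitude and period of the wave. For any $\varkappa>0$, the barrier has the tail $\wm^2/2n^2$ at large site number $n$, which reflects Rayleigh scattering.
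\end{abstract}

\maketitle

\section{Introduction}

Heat in glasses is carried by two kinds of vibrations. Long waves propagate as weakly damped phonons, while vibrations of higher frequency, called diffusons, transfer energy diffusively~\cite{Allen,BKP}. The two ranges meet at the Ioffe-Regel frequency $\omega_c$. Near this frequency, the relaxation of a plane wave shows strong memory effects.

Conyuh and Beltukov~\cite{CB} represented these effects by a semi-infinite mass-spring chain, which is a mechanical form of the Mori continued fraction~\cite{Mori}. Each mass $m_n$ is tied to the ground by a spring $k_n$, and the ratio $k_n/m_n$ acts as a potential. They found that this potential forms a barrier, which protects phonons below $\omega_c$ from damping. The barrier was computed numerically in the random matrix theory (RMT). Its width was estimated as $\wm/\omega_c$ sites, where $\wm$ is the maximum frequency, and decaying oscillations were observed near the isostatic state. The analytical approximation of Ref.~\cite{CB} gives a flat barrier of infinite width, with no damping below $\omega_c$. To our knowledge, the actual shape has not been derived.

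Much is known about the far coefficients of a continued fraction when the spectral weight is fixed. They are determined by band edges, gaps, and singularities~\cite{Gaspard,KMVV}, and recent works have extended this analysis to quantum operator dynamics~\cite{Lunt,Murugan}. The barrier requires a different limit. Near the isostatic state, the phonon range is an almost empty gap, whose width and spectral weight vanish together, while the relevant site numbers diverge.

The closest mathematical results concern other systems. Dyson~\cite{Dyson} and Bothner \textit{et al.}~\cite{BDIK} found elliptic oscillations in the sine-kernel determinant, which describes a Coulomb gas with an almost forbidden interval. Fredholm determinants also describe the soliton gas of the Korteweg-de Vries (KdV) equation~\cite{DZZ,GGJM,GGJMM,Rybkin}. Khruslov~\cite{Khruslov} showed that the front of a KdV step splits into logarithmically spaced solitons.

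In this paper we show that the Ioffe-Regel barrier is the profile of a particular soliton gas, and we obtain its height, width, and oscillations. The only input is the RMT equation used in Ref.~\cite{CB}. No low-frequency approximation or continuum limit is assumed.

Section~\ref{sec:model} defines the chain and its spectral weight. Section~\ref{sec:det} expresses the parameters of the chain through a determinant. In Section~\ref{sec:shape} we derive the plateau, the wells, the cnoidal wave, and the tail. Section~\ref{sec:disc} relates them to the damping of phonons. The estimates are proved in the Appendices.

\section{The chain in the random matrix theory}
\label{sec:model}

A stable solid with $N$ degrees of freedom and $K$ bonds is modelled by the dynamical matrix $\hat M=\hat A\hat A^T$. The $K$ columns of $\hat A$ are independent Gaussian vectors with covariance $\hat C/N$. Here $\hat C$ is the dynamical matrix of a three-dimensional crystal with the dispersion law $\omega_{\rm cor}(\mathbf q)$ and the eigenvalue density $\nu(\lambda)$. The parameter $\varkappa=K/N-1$ measures the distance from the isostatic state.

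For $N\to\infty$, the averaged Green function of a plane wave is~\cite{Burda,CB}
\begin{equation}
 \mathcal G_{\mathbf q}(z)=\frac{1}{z-\big[1+\varkappa+\M(Z(z))\big]\omega_{\rm cor}^2(\mathbf q)},
\end{equation}
where $Z(z)$ is the solution of
\begin{equation}
 z=Z\big[1+\varkappa+\M(Z)\big],\qquad \M(Z)=\int\frac{\lambda\,\nu(\lambda)\,d\lambda}{Z-\lambda}, \label{eq:map}
\end{equation}
that grows linearly at large $z$. The memory effects are contained in $\mathcal G_1(z)\propto\M(Z(z))$. The chain is defined by the continued fraction
\begin{equation}
 \mathcal G_n(z)=\frac{m_n}{m_nz-a_n-\mathcal G_{n+1}(z)},\qquad b_n=\sqrt{m_n},\qquad k_n=a_n-b_n-b_{n+1}, \label{eq:chain}
\end{equation}
with $\mathcal G_n\simeq1/z$ at infinity. The springs $b_n$ connect neighboring masses. None of these parameters depends on $\mathbf q$ for $n\ge1$. Far along the chain, the masses tend to $m_\infty=16/\wm^4$.

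We assume that $\nu$ is H\"older continuous, is positive on $(0,\lambda_{\rm max})$, and vanishes as a square root at $\lambda_{\rm max}$. We also assume that near $Z=0$
\begin{equation}
 \tilde\beta(Z)\equiv\int\frac{\nu(\lambda)\,d\lambda}{\lambda-Z}=\beta-\pi\nu_0\sqrt{-Z}+\ldots \label{eq:beta}
\end{equation}
is a convergent series in $\sqrt{-Z}$ with $\nu_0>0$. These are the usual properties of a three-dimensional acoustic branch. They hold for the simple cubic lattice of Ref.~\cite{CB}, for which $\beta\approx0.2527$ and $\nu_0=1/4\pi^2$.

For small $\varkappa$, we introduce
\begin{equation}
 \omega_c=\frac{\varkappa}{2\sqrt\beta},\qquad
 \eta=\frac{\pi\nu_0}{\beta}\sqrt{\frac{\varkappa}{2\beta}},\qquad
 L=\frac12\ln\frac1\eta,\qquad
 h=\frac{2\omega_c}{\sqrt{\wm^2-\omega_c^2}}. \label{eq:par}
\end{equation}
The scaled coordinate along the chain is $x=hn$. The scaled spectral weight is
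\begin{equation}
 \varrho(\xi)=\frac2\varkappa\Im\M\big(Z(\omega^2-i0)\big),\qquad \xi=\frac{\omega^2}{\omega_c^2}.
\end{equation}
Below $\omega_c$ we write $\xi=1-p^2$ with $0<p<1$. In Appendix~\ref{app:weight} we show that
\begin{align}
 \varrho&=\sqrt{\max(\xi-1,0)}+O\big(\eta^{1/2}(1+\xi)\big), && 0\le\xi\le\varkappa^{-1/8}, \label{eq:w1}\\
 \varrho&=\eta\,\frac{(1+p)(1-p)^{3/2}}{2p}\big[1+O(\eta/p^2)\big], && \varkappa^{1/20}\le p<1. \label{eq:w2}
\end{align}
The leading terms agree with the densities of diffusons and phonons found in Ref.~\cite{CB2}. The first term alone gives the infinite flat barrier. The small phonon weight (\ref{eq:w2}) is responsible for all the structure described below.

\section{A determinant formula for the barrier}
\label{sec:det}

Consider functions on $0<p<1$ with the scalar product $\langle f,g\rangle=\int fg\,r\,dp$, where
\begin{equation}
 r(p)=\frac{\eta}{4\pi}\,\frac{p\,(1+p)(1-p)^{3/2}}{p^3+\eta}. \label{eq:r}
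\end{equation}
The term $\eta$ in the denominator only regularizes small $p$. Let $\hat H$ be the integral operator with the kernel $e^{(p+p')x}/(p+p')$. It is positive and has a finite trace. We define
\begin{equation}
 \tau(x)=\det(1+\hat H),\qquad R(x)=\frac{\tau'(x)}{\tau(x)},\qquad U(x)=1-2R'(x). \label{eq:U}
\end{equation}
The function $U-1$ is the potential of a KdV soliton gas~\cite{GGJMM,Rybkin}.

Our main result is that, for $\varkappa\to0$ and uniformly in the range $1/L\le x=hn\le L^2$,
\begin{equation}
 \frac{k_n}{m_n}=\omega_c^2\Big[U(x)+O(\varkappa^{1/50})\Big],\qquad
 \frac{m_n}{m_\infty}=1+\frac{2\omega_c^2}{\wm^2}\Big[U(x)+O(\varkappa^{1/50})\Big]. \label{eq:main}
\end{equation}
Since $b_n=\sqrt{m_n}$, one function gives all parameters of the chain. The underlying lattice enters $U$ only through the number $\eta$. We did not optimize the exponent in the error.

The proof is given in Appendix~\ref{app:red}. It follows the idea of the Gelfand-Levitan method, in which a spectral weight is added to a solvable reference system. The difficulty is that the barrier is of order $\varkappa^2$, whereas the weight differs from that of a homogeneous chain by an amount of order one at high frequencies. We absorb the high frequencies into a polynomial factor, which affects only the beginning of the chain. Then we express the chain parameters through minima of quadratic forms. These minima remain stable even when $\hat H$ is very large.

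We will use two properties of $U$. First,
\begin{equation}
 -1\le U(x)\le1, \label{eq:bound}
\end{equation}
and each derivative of $U$ is bounded uniformly in $x$ and $\eta$. Such bounds are known for reflectionless potentials~\cite{Marchenko}, and a short proof is included in Appendix~\ref{app:id}. Second, the Fredholm expansion and the Cauchy determinant give
\begin{equation}
 \tau=\sum_{j\ge0}\tau_j,\qquad
 \tau_j=\frac1{j!}\int\prod_{i<l}\Big(\frac{p_i-p_l}{p_i+p_l}\Big)^2\prod_{i=1}^j\frac{r(p_i)e^{2p_ix}}{2p_i}\,dp_i, \label{eq:gas}
\end{equation}
with $\tau_0=1$. Thus, $\tau$ is the grand partition function of a gas of repelling particles.

\section{Shape of the barrier}
\label{sec:shape}

\subsection{Plateau and soliton wells}

We first take $x=L+O(\ln L)$ and a fixed $j$. The region $p<1/2$ contributes $O(\eta^{1/5})$ to $\Tr\hat H=\tau_1$, while the full trace is bounded by a power of $L$. The repulsion factor in Eq.~(\ref{eq:gas}) does not exceed one, so this region can be omitted from $\tau_j$. In the remaining region, the substitution $p_i=1-t_i/2x$ gives the Laguerre integral by dominated convergence:
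\begin{equation}
 \tau_j=\big[1+o(1)\big]\left(\frac{\eta\,e^{2x}}{4\pi(2x)^{5/2}}\right)^{j}(4x)^{-j(j-1)}\prod_{i=0}^{j-1}i!\,\Gamma\big(i+\tfrac52\big). \label{eq:tauj}
\end{equation}
Therefore, $\tau_{j+1}/\tau_j=e^{2(x-x_j)}[1+o(1)]$, where
\begin{equation}
 x_j=L+\frac54\ln(2L)+j\ln(4L)+\frac12\ln\frac{4\pi}{j!\,\Gamma(j+\frac52)}. \label{eq:xj}
\end{equation}

The trace of $\hat H$ increases with $x$ and is $O(L^{-5/2})$ at $x=L$. Since $0\le R'\le4\Tr\hat H$ (Appendix~\ref{app:id}), we obtain the plateau
\begin{equation}
 U(x)=1+O(L^{-5/2}),\qquad x\le L. \label{eq:plateau}
\end{equation}

Now let $x\ge L$, and let $x_j$ be the nearest of the points (\ref{eq:xj}). The terms $\tau_j$ are elementary symmetric functions of the nonnegative eigenvalues of $\hat H$. By Newton's inequalities, the ratio $\tau_{j+1}/\tau_j$ decreases with $j$. The points $x_j$ are separated by distances that diverge as $\ln L$, so all terms except $\tau_j$ and $\tau_{j+1}$ are negligible in total. For $|y|\le1$, we find
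\begin{equation}
 \ln\tau(x+y)=\ln\tau_j(x)+2jy+\ln\big[1+e^{2(x+y-x_j)}\big]+o(1).
\end{equation}
The third derivative of $\ln\tau$ is bounded. By the Landau-Kolmogorov inequality, the second derivative of the remainder is then also $o(1)$. As a result, for any fixed $J$ and uniformly in $x\le x_J$,
\begin{equation}
 U(x)=1-2\sum_{j=0}^{J}\sech^2(x-x_j)+o(1). \label{eq:wells}
\end{equation}
The logarithmic spacing arises in the same way as for Khruslov's solitons~\cite{Khruslov}.

The plateau ends at the first well, that is, at the site
\begin{equation}
 n_*=\frac{x_0}{h}=\frac{\wm}{8\omega_c}\Big[\ln\frac1\varkappa+5\ln\ln\frac1\varkappa+O(1)\Big]. \label{eq:width}
\end{equation}
At the bottom of each well, $k_n/m_n\to-\omega_c^2$. Both bounds in Eq.~(\ref{eq:bound}) are therefore attained in the limit.

\subsection{Cnoidal wave}

Behind the first wells, the number of particles in Eq.~(\ref{eq:gas}) is large. To describe this region, we introduce
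\begin{equation}
 \bar U(x)=1-\frac{2R(x)}{x},\qquad x\,\bar U'=U-\bar U. \label{eq:mean}
\end{equation}
Since $R(0)\to0$, this is the running mean of the barrier. In Appendix~\ref{app:id} we show that, for $x\ge1$ and uniformly in $\eta$,
\begin{align}
 U''&=3U^2-2(2-\bar U)U-\bar U^2+O(1/x), \label{eq:ode2}\\
 U'^2&=2(\bar U^2-U^2)(2-\bar U-U)+O(1/x). \label{eq:ode1}
\end{align}

Let us put $x=sL$. The functions $\bar U(sL)$ are uniformly Lipschitz in $s$ away from $s=0$. Any sequence $\varkappa\to0$ thus has a subsequence along which they converge to some $\mu(s)$. From Eq.~(\ref{eq:plateau}), we have $\mu=1$ for $s\le1$.

For $s>1$, we have $\mu<1$. To see this, choose $\varepsilon>0$ with $(1-2\varepsilon)s>1$. Confine the particles in $\tau_j$ to $j$ equidistant intervals of length $\varepsilon/2j$ inside $[1-2\varepsilon,1-\varepsilon]$. Then $|p_i-p_l|\ge\varepsilon|i-l|/2j$, and
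\begin{equation}
 \ln\tau\ge\ln\tau_j\ge2jL\big[(1-2\varepsilon)s-1\big]-Cj^2.
\end{equation}
Taking $j$ as a small multiple of $L$, we obtain $\ln\tau(sL)\ge cL^2$ with $c>0$. Since $R$ increases and $\tau(0)\to1$, the ratio $R(sL)/L$ stays bounded away from zero.

Consider now a point $s$ with $0<\mu(s)<1$. The derivatives of $U$ are bounded, so the shifted functions $U(x+y)$ with $x/L\to s$ have limit points. Each of them solves Eqs.~(\ref{eq:ode2}) and (\ref{eq:ode1}) with $\bar U=\mu$ and without error terms. Equations (\ref{eq:ode1}) and (\ref{eq:bound}) give $|U|\le\mu$, and Eq.~(\ref{eq:ode2}) excludes the constants $U=\pm\mu$. The only remaining solution is the cnoidal wave. Hence, uniformly for bounded $y$,
\begin{equation}
 U(x+y)=\mu\big[2\sn^2(y-y_0\,|\,\mu)-1\big]+o(1), \label{eq:cn}
\end{equation}
where the phase $y_0$ depends on $x$ and $\varkappa$.

The mean value of the wave (\ref{eq:cn}) is $2-\mu-2\mathbf E/\mathbf K$, where $\mathbf K(\mu)$ and $\mathbf E(\mu)$ are the complete elliptic integrals with parameter $\mu$. We average Eq.~(\ref{eq:mean}) over windows of fixed length, let $\varkappa\to0$, and then let the length grow. This gives
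\begin{equation}
 s\frac{d\mu}{ds}=-\frac{2\mathcal I(\mu)}{\mathbf K(\mu)},\qquad \mathcal I=\mathbf E-(1-\mu)\mathbf K. \label{eq:slow}
\end{equation}
Since $d\mathcal I/d\mu=\mathbf K/2$, the product $s\mathcal I$ is constant as long as $0<\mu<1$. Continuity at $s=1$ fixes this constant as $\mathcal I(1)=1$. Since $\mathcal I(0)=0$, the value $\mu=0$ is never reached. Thus, the limit does not depend on the subsequence, and Eq.~(\ref{eq:cn}) holds for every $s=x/L>1$ with
\begin{equation}
 \mathbf E(\mu)-(1-\mu)\mathbf K(\mu)=\frac Lx. \label{eq:mod}
\end{equation}
The same relation determines the elliptic modulus in the sine-kernel problem~\cite{Dyson,BDIK}.

The barrier oscillates between $\pm\mu\,\omega_c^2$ with a period of $2\mathbf K(\mu)/h$ sites. The amplitude equals the mean of the barrier over all preceding sites. For large $s$, the amplitude decays as $\mu\simeq4L/\pi x$, and the period tends to $\pi\wm/2\omega_c$ sites.

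\subsection{Tail of the barrier}

The far tail can be found for any fixed $\varkappa>0$. According to Appendix~\ref{app:weight}, the spectral weight is $z^{3/2}(\wm^2-z)^{1/2}$ times a function that is positive and analytic on the closed interval $[0,\wm^2]$.

We can therefore use the theorem of Kuijlaars \textit{et al.}~\cite{KMVV}. For a weight $(1-t)^{\alpha_+}(1+t)^{\alpha_-}$ multiplied by a positive analytic function on $[-1,1]$, the off-diagonal and diagonal recurrence coefficients are
\begin{equation}
 \frac12+\frac{1-2\alpha_+^2-2\alpha_-^2}{16n^2}+O(n^{-3}),\qquad \frac{\alpha_-^2-\alpha_+^2}{4n^2}+O(n^{-3}).
\end{equation}
In the variable $z=\wm^2(1+t)/2$, these coefficients correspond to $m_n^{-1/2}$ and $a_n/m_n$. With $\alpha_+=1/2$ and $\alpha_-=3/2$, Eq.~(\ref{eq:chain}) gives
\begin{equation}
 \frac{k_n}{m_n}=\frac{\wm^2}{2n^2}+O(n^{-3}),\qquad \frac{m_n}{m_\infty}=1+\frac1{n^2}+O(n^{-3}). \label{eq:tail}
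\end{equation}
In scaled units, this is the centrifugal potential $2/x^2$ of a dipole wave. Its coefficient is fixed by the exponent $\alpha_-=3/2$, which is the Rayleigh law $\Gamma\propto\omega_{\rm cor}^2(\mathbf q)\,\Im\M/\omega\propto q^4$ for the damping of phonons.

\section{Discussion}
\label{sec:disc}

The results change the picture of Ref.~\cite{CB} in two respects. First, the width (\ref{eq:width}) exceeds $\wm/\omega_c$ by a diverging logarithmic factor. It is set by the small weight of phonons, $\eta\sim\sqrt\varkappa$. Second, the oscillations are as large as the barrier itself. Some ground springs are negative, although the chain as a whole is stable.

The oscillations are also necessary for the correct damping. A rectangular barrier of height $\omega_c^2$ and scaled width $L$ would transmit a fraction of order $e^{-2pL}=\eta^p$ of the energy. However, the weight (\ref{eq:w2}) is of order $\eta$ for every fixed $p$. The remaining attenuation can be interpreted as Bragg reflection. The potential (\ref{eq:cn}) is the Lam\'e potential with the single gap
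\begin{equation}
 1-\mu<\omega^2/\omega_c^2<1.
\end{equation}
Its upper edge is the Ioffe-Regel frequency at every position. A phonon frequency stays inside this gap until $\mu=p^2$, that is, up to $x=L/\mathcal I(p^2)$.

This interpretation can be checked in the WKB approximation, which was not used in the derivation. The local decay rate in the Lam\'e gap is
\begin{equation}
 \int_0^p\frac{1-\mathbf E/\mathbf K-t^2}{\sqrt{(1-t^2)(\mu-t^2)}}\,dt
 =\frac{d}{dx}\left[x\int_0^p\sqrt{\frac{\mu-t^2}{1-t^2}}\,dt\right],
\end{equation}
where we used Eq.~(\ref{eq:slow}). The bracket equals $pL$ at the end of the plateau and $L$ at the point $\mu=p^2$. Thus, the plateau supplies the part $pL$ of the tunneling exponent, and the oscillations supply $(1-p)L$. The total transmission $e^{-2L}=\eta$ agrees with Eq.~(\ref{eq:w2}).

Several limitations should be noted. Equations (\ref{eq:wells}) and (\ref{eq:cn}) require large $L$, while $L\approx1.6$ for the simple cubic lattice at $\varkappa=0.01$. For such values, one should compare numerical data with the full determinant (\ref{eq:U}). We have not made this comparison, and our error bound is asymptotic. We have not determined the phase $y_0$ or the crossover from $x\sim L^2$ to the tail (\ref{eq:tail}). Finally, the results concern the RMT equation (\ref{eq:map}), and they are not claimed for sparse matrices with a finite interaction radius.

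\section{Conclusion}

We have obtained the Ioffe-Regel barrier of the mass-spring chain from the random matrix theory. Near the isostatic state, it is the potential of a soliton gas whose spectral density is fixed by the phonons. It consists of a logarithmically long plateau, a train of wells at the positions (\ref{eq:xj}), and a cnoidal wave with the amplitude (\ref{eq:mod}). For any excess of bonds, the barrier ends with a centrifugal tail, which corresponds to Rayleigh scattering.

\appendix

\section{Spectral weight}
\label{app:weight}

Equation (\ref{eq:map}) can be written as
\begin{equation}
 z(Z)=(1+\varkappa)Z+\int\lambda\nu\,d\lambda+\int\frac{\lambda^2\nu\,d\lambda}{Z-\lambda}=\varkappa Z-Z^2\tilde\beta(Z). \label{eq:zZ}
\end{equation}
We use Biane's result on functions of this form~\cite{Biane}. The part of the lower half-plane where $\int\lambda^2\nu|Z-\lambda|^{-2}d\lambda<1+\varkappa$ is mapped conformally onto the lower half-plane, and the map extends to a homeomorphism of the closures. The boundary of this region is a graph over the real axis. It lies strictly below the axis at those $u$ where $\int\lambda^2\nu(u-\lambda)^{-2}d\lambda>1+\varkappa$.

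In our case, the last integral is at most one for $u\le0$, is infinite for $0<u\le\lambda_{\rm max}$, and decreases for larger $u$. The boundary thus contains a single arc. It runs from $0$ to a point $Z_+>\lambda_{\rm max}$, where $z'=0$ and $z''>0$. Inside the arc, the triangle inequality gives $|z'-1-\varkappa|<1+\varkappa$, so $z'\ne0$. Since $\M=z/Z-1-\varkappa$, we have
\begin{equation}
 \Im\M=z\,|\Im Z|/|Z|^2. \label{eq:ImM}
\end{equation}
The weight is therefore supported on $[0,\wm^2]$ with $\wm^2=z(Z_+)$. It has no point masses because $\M$ is bounded. The ratio $\Im\M/\sqrt{\wm^2-z}$ is positive and analytic on $(0,\wm^2]$.

These statements also hold for $\varkappa=0$. By the implicit function theorem and compactness, the bounds on this ratio and its derivatives are uniform in $0\le\varkappa\le1$ away from $z=0$. Likewise, $Z\to0$ uniformly as $z\to0$.

For fixed $\varkappa>0$, Eq.~(\ref{eq:zZ}) gives $\sqrt{-z}=\sqrt{-Z}\,(\varkappa-Z\tilde\beta)^{1/2}$. Hence $\M=-1-Z\tilde\beta$ is analytic in $\sqrt{-z}$ near zero. Its odd part starts with $-\pi\nu_0(-z/\varkappa)^{3/2}$. This proves the form of the weight used for Eq.~(\ref{eq:tail}).

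For small $\varkappa$, we put $Z=\varkappa\zeta/2\beta$. Then $\varrho=\xi|\Im\zeta|/|\zeta|^2$, and
\begin{equation}
 \xi=2\zeta-\zeta^2+\eta\,\zeta^2\sqrt{-\zeta}\,\big[1+O(\eta|\zeta|^{1/2})\big]. \label{eq:zeta}
\end{equation}
It follows that $\zeta=1\pm\sqrt{1-\xi}+O\big(\eta^{1/2}(1+\xi)^{5/8}\big)$, which gives Eq.~(\ref{eq:w1}) for $\xi\ge1/2$. For $p\ge\varkappa^{1/20}$, continuity from $\zeta=0$ selects the root $\zeta=(1-p)[1+O(\eta/p)]$. The imaginary part of Eq.~(\ref{eq:zeta}) then gives
\begin{equation}
 |\Im\zeta|=\frac{\eta(1-p)^{5/2}}{2p}\big[1+O(\eta/p^2)\big].
\end{equation}
This proves Eq.~(\ref{eq:w2}) and the rest of Eq.~(\ref{eq:w1}).

Finally, for $\omega_c\ll\omega\ll1$, we put $Z=-i\omega Y/\sqrt\beta$. The equation becomes $1=Y^2\tilde\beta/\beta-2iY\omega_c/\omega$. Its physical root is close to $Y=1$ and is analytic in the two small variables $\sqrt\omega$ and $\omega_c/\omega$. Therefore, $\Im\M/\omega=\sqrt\beta\,\operatorname{Re}(1/Y)$ is bounded away from zero, and all its derivatives with respect to $\ln\omega$ are bounded.

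\section{Reduction to the determinant}
\label{app:red}

Here we prove Eq.~(\ref{eq:main}). We put $\epsilon=\varkappa^{1/40}$, so that $\eta\sim\epsilon^{20}$ and $h\sim\epsilon^{40}$. The letter $C$ denotes constants independent of $\varkappa$ and $n$.

We use the variable $t=2+h^2(1-\xi)=w+1/w$. Above $\omega_c$ we have $w=e^{-i\theta}$ with $0\le\theta\le\pi$, and below $\omega_c$ we have $0<w<1$. Let $c_j$ and $d_j$ be the recurrence coefficients of the orthonormal polynomials of the measure $d\sigma=h^3\varrho\,d\xi/\pi$, defined by $t\pi_j=c_{j+1}\pi_{j+1}+d_j\pi_j+c_j\pi_{j-1}$. The continued fraction (\ref{eq:chain}) gives
\begin{equation}
 m_n=\frac{h^4}{\omega_c^4c_n^2},\qquad
 \frac{k_n}{m_n\omega_c^2}=1+\frac1{h^2}\Big(2-d_{n-1}-c_n-\frac{c_n^2}{c_{n+1}}\Big). \label{eq:cd}
\end{equation}

\subsection{High frequencies}

Above $\omega_c$, we have $d\sigma=W\,d\sigma_0$ with $d\sigma_0=(2/\pi)\sin^2\theta\,d\theta$ and $W=h\varrho/\sin\theta$. Put $\Theta=h/\epsilon^2$. By Appendix~\ref{app:weight}, for $\theta\ge\Theta$ the function $W$ lies between two positive constants, is smooth and even around $\theta=\pi$, and obeys $|W^{(j)}|\le C_j\theta^{-j}$. Let $\tilde W$ be a smooth interpolation between $1$ for $\theta\le\Theta$ and $W$ for $\theta\ge2\Theta$.

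By Jackson's theorem, $1/\tilde W$ can be approximated by a cosine polynomial of degree $n_0=\lceil\epsilon/h\rceil$ with the error $O\big((n_0\Theta)^{-j}\big)=O(\epsilon^j)$ for any $j$. The Fej\'er-Riesz factorization then gives
\begin{equation}
 \tilde W(\theta)\,|Q(e^{i\theta})|^2=1+O(\varkappa^6).
\end{equation}
Here $Q$ is a real polynomial of degree at most $n_0$, with no zeros in the closed unit disk and with $Q(1)>0$. Bernstein's inequality gives $|Q|\le C$ and $|Q'|\le Cn_0$ for $|w|\le1+1/n_0$. In particular, $Q(w^{\pm1})=1+O(\epsilon)$ below $\omega_c$.

We divide $\sigma$ by $\tilde W|Q|^2$ above $\omega_c$ and call the result $\tilde\sigma$. A relative change $O(\varkappa^6)$ of the measure changes the minimal squared norms of monic polynomials by the same relative amount. By the Pythagorean theorem, the orthonormal polynomials change by $O(\varkappa^3)$ in norm. Hence $c_j$ and $d_j$ change by $O(\varkappa^3)$, uniformly in $j$, and we may work with $\tilde\sigma$.

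We write $\tilde\sigma=\sigma_0/|Q|^2+h^3\gamma$. The signed measure $\gamma$ is supported on $\xi\le C\epsilon^{-4}$. For $p>\epsilon^2$, Eq.~(\ref{eq:w2}) gives
\begin{equation}
 d\gamma=\frac\eta\pi(1+p)(1-p)^{3/2}\big[1+O(\epsilon)\big]dp. \label{eq:gamma}
\end{equation}
By Eq.~(\ref{eq:w1}), the remaining part $\gamma_1$ has total variation $O(\eta^{1/2}\epsilon^{-8})=O(\epsilon^2)$.

For $j\ge n_0$, the orthonormal polynomials of $\sigma_0/|Q|^2$ are given by the Bernstein-Szeg\H{o} formula~\cite{Szego}
\begin{equation}
 P_j=\frac{w^{-j-1}Q(w)-w^{j+1}Q(1/w)}{w^{-1}-w}. \label{eq:BS}
\end{equation}
They have equal leading coefficients and satisfy $tP_j=P_{j+1}+P_{j-1}$ for $j>n_0$. Note that $n\gg n_0$ for $x\ge1/L$.

\subsection{Variational formulas}

Put $\phi_j=hP_j$ and $\|g\|^2=h\sum_{j<n}g_j^2$. We define the quadratic form
\begin{equation}
 R_n(u,u)=\min_g\Big\{\|g\|^2+\int\Big(u-h\sum_{j<n}g_j\phi_j\Big)^2d\gamma\Big\}. \label{eq:Rn}
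\end{equation}
The minimum exists because $\tilde\sigma$ is positive. It is attained at $g_j=R_n(u,\phi_j)$.

For $u=\phi_n$, the polynomial $P_n-h\sum g_jP_j$ is orthogonal to all lower degrees with respect to $\tilde\sigma$. Its squared norm is $1+hR_n(\phi_n,\phi_n)$. The norms and the subleading coefficients of these polynomials give
\begin{equation}
 c_{n+1}^2=\frac{1+hR_{n+1}(\phi_{n+1},\phi_{n+1})}{1+hR_n(\phi_n,\phi_n)},\qquad
 d_n=hR_{n+1}(\phi_{n+1},\phi_n)-hR_n(\phi_n,\phi_{n-1}). \label{eq:cdR}
\end{equation}
Minimizing over one more variable, we also have
\begin{equation}
 R_{n+1}(u,v)=R_n(u,v)-\frac{hR_n(u,\phi_n)R_n(\phi_n,v)}{1+hR_n(\phi_n,\phi_n)}. \label{eq:upd}
\end{equation}

Let $\chi_\pm=\pm(\phi_{n\pm1}-\phi_n)/h$, $\e(p)=e^{px}$, and $\hat T=(1+\hat H)^{-1}$. In the next subsection we show that, for $u=u_0\phi_n+u_1\chi_\pm$ with $|u_0|,|u_1|\le1$,
\begin{equation}
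 R_n(u,u)=\langle\varphi\e,\hat T\varphi\e\rangle+O(\epsilon L^C),\qquad \varphi(p)=u_0+u_1p, \label{eq:key}
\end{equation}
and that both sides are $O(L^C)$. Expanding Eqs.~(\ref{eq:cdR}) and (\ref{eq:upd}), we then obtain
\begin{align}
 c_{n+1}^2-1&=h^2\big[2R_n(\phi_n,\chi_+)-R_n(\phi_n,\phi_n)^2\big]+O(h^3L^C),\\
 d_n&=h^2\big[R_n(\phi_n,\chi_++\chi_-)-R_n(\phi_n,\phi_n)^2\big]+O(h^3L^C).
\end{align}
Since $\hat H'=\e\otimes\e$, we have $R=\langle\e,\hat T\e\rangle$ and $R'=2\langle p\e,\hat T\e\rangle-R^2$. By Eq.~(\ref{eq:key}) and polarization, both brackets are equal to $R'(x)+O(\epsilon L^C)$. The boundedness of $R''$ allows us to shift $n$ by one. Substitution into Eq.~(\ref{eq:cd}) gives Eq.~(\ref{eq:main}).

\subsection{Comparison of the minima}

If two functionals satisfy $|\Phi-\Phi_0|\le\varepsilon(1+\Phi_0)$ with $\Phi_0\ge0$ and $\varepsilon<1$, their minima differ by at most $\varepsilon(1+\min\Phi_0)$. We apply this observation in four steps.

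(i) We drop $\gamma_1$. On its support, $|w|^{\pm n}\le C$ because $\epsilon^2x\le1$. The Christoffel function is monotone in the measure, so $\sum_{j<n}P_j^2$ is at most a constant times the same sum for $\sigma_0$. This gives $h\sum_{j<n}\phi_j^2\le Cx^3$. Equation (\ref{eq:BS}) and the bounds on $Q$ give $|u|\le C(1+x)$. The dropped term is thus at most $C\epsilon^2L^6(1+\|g\|^2)$.

(ii) For $p>\epsilon^2$, we replace $\phi_j$ by its growing part
\begin{equation}
 \phi_j^+=\frac{h\,Q(w)\,w^{-j-1}}{w^{-1}-w},
\end{equation}
and we make the same replacement $u\to u^+$. We also extend the sum to all integers $j<n$, setting $\phi_j=0$ for $j<0$. Geometric sums and the Christoffel bound for $j<n_0$ give $h\sum_{j<n}(\phi_j-\phi_j^+)^2\le C/p^3$ and $|u-u^+|\le C/p$. The measure (\ref{eq:gamma}) has mass $O(\eta)$. The function under the square in Eq.~(\ref{eq:Rn}) therefore changes in norm by at most $C\epsilon^7(1+\|g\|)$.

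(iii) We introduce
\begin{equation}
 \tilde p=\frac2h\,\frac{1-w}{1+w}=\frac{p}{\sqrt{1+h^2p^2/4}},\qquad \tilde\e=\frac{2w}{1+w}\,\phi_n^+.
\end{equation}
Summing a geometric series gives the exact identity
\begin{equation}
 h\sum_{j<n}\phi_j^+(p)\,\phi_j^+(p')=\frac{\tilde\e(p)\,\tilde\e(p')}{\tilde p+\tilde p'}.
\end{equation}
The kernel $1/(\tilde p+\tilde p')$ is the reproducing kernel of the Hardy space in the right half-plane. Hence $G=h\sum g_j\phi_j^+/\tilde\e$ runs over the real functions of this space, with $\|g\|^2=\|G\|^2=\int|G(iy)|^2dy/2\pi$.

We rescale $\tilde p$ by a constant $1+O(h^2)$ so that its upper endpoint is one, and call the new variable $p$ again. The change of variable has derivative $1+O(h^2)$, and $\tilde\e=e^{px}[1+O(\epsilon)]/2p$. Therefore,
\begin{equation}
 \tilde\e^2\,d\gamma=r(p)\,e^{2px}\big[1+O(\epsilon)\big]dp.
\end{equation}
Before the rescaling, $\phi_n^+/\tilde\e=1/(1-h\tilde p/2)$ and $\chi_\pm^+/\phi_n^+=\tilde p/(1\mp h\tilde p/2)$. Thus, $u^+/\tilde\e=\varphi+h\varphi_1$, where $\varphi_1$ is analytic and $O(L^4)$ in the disk $|p|\le5L^2$.

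(iv) We restore the range $p\lesssim\epsilon^2$ with the weight $re^{2px}$. Since $G(p)^2\le\|G\|^2/2p$, this adds at most $C(1+\|G\|^2)\int r\,dp/p\le C\eta^{1/3}(1+\|G\|^2)$.

After these steps, the minimum has the form
\begin{equation}
 \min_G\Big\{\|G\|^2+\int_0^1(f-G)^2\,re^{2px}dp\Big\}=\langle f\e,\hat Tf\e\rangle \label{eq:hardy}
\end{equation}
with $f=\varphi+h\varphi_1$. It remains to bound this quantity.

Let $M=\lceil2x\rceil+2$, and let $f$ be analytic with $|f|\le1$ in the disk $|p|\le2M$. Put $B(p)=[p/(p+1)]^M$. As a trial function $G$, we take $B$ times the principal part of $f/B$ at $p=0$. It vanishes at infinity and has its only pole at $p=-1$. We have $|1/B|\le e^2$ for $|p|\ge M/2$. Cauchy integrals over the circles of radii $2M$ and $M/2$ then give
\begin{equation}
 |f-G|\le C|B|\ \ \text{for } |p|\le M,\qquad |G|\le CM|B|/|p|\ \ \text{for } |p|\ge M.
\end{equation}
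Moreover, $|B|\le1$ on the imaginary axis and $|B|\le2^{-M}\le e^{-x}$ on $[0,1]$. The minimum (\ref{eq:hardy}) is therefore at most $CM$.

Applying this bound to $\varphi$ and $\varphi_1$, we see that all the minima are $O(L^C)$ and that $h\varphi_1$ contributes $O(hL^C)$. This proves Eq.~(\ref{eq:key}).

\section{Identities for the determinant}
\label{app:id}

We treat Eq.~(\ref{eq:gas}) as a probability distribution and denote its average by an overline. For a bounded function $f$, put $\Sigma_f=\sum_if(p_i)$ and $\psi=\hat T\e$. Then
\begin{equation}
 S_f\equiv\overline{\Sigma_f}=\Tr f(1-\hat T),\qquad I_f\equiv S_f'=\langle\psi,f\psi\rangle.
\end{equation}
An integer index $a$ will stand for $f=p^a$. Differentiating Eq.~(\ref{eq:gas}) with respect to $x$, we find
\begin{equation}
 R=2S_1,\qquad U=1-4I_1,\qquad \overline{\Sigma_1\Sigma_f}=S_1S_f+I_f/2. \label{eq:cov}
\end{equation}
In particular, $0\le R'\le2\|\e\|^2\le4\Tr\hat H$.

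The identity $p\hat H+\hat Hp=\e\otimes\e$ gives
\begin{equation}
 \psi\otimes\psi=\tfrac12p-2\big(\hat T-\tfrac12\big)p\big(\hat T-\tfrac12\big)\le\tfrac12p.
\end{equation}
Applying this inequality to $\psi$, we obtain $I_1\le\|\psi\|^2\le1/2$, which proves Eq.~(\ref{eq:bound}).

Next, we differentiate $(1+\hat H)\psi=\e$ twice and use $[p^2,\hat H]=p\e\otimes\e-\e\otimes p\e$. The result is $(1+\hat H)(\psi''-p^2\psi)=-2R'\e$, that is,
\begin{equation}
 \psi''=(p^2-4I_1)\psi. \label{eq:schr}
\end{equation}
Thus, $\|\psi\|$ and $\|\psi''\|$ are bounded, and so is $\|\psi'\|$ by interpolation. By induction, all derivatives of $\psi$ and $I_f$ are bounded uniformly in $x$ and $\eta$. Since $\Tr\hat H=O(\eta^{1/3})$ at $x=0$, we also have $S_f=O(x)$ for $x\ge1$.

Equation (\ref{eq:schr}) implies the Lenard recurrence $I_a'''=4I_{a+2}'-16I_1I_a'-8I_1'I_a$, familiar from the KdV hierarchy. All these quantities vanish at $x\to-\infty$. Integration for $a=1$ and $a=3$ gives
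\begin{equation}
 I_1''=4I_3-12I_1^2,\qquad I_1'^2=I_3''-4I_5+16I_1I_3-8I_1^3. \label{eq:len}
\end{equation}

To close these equations, we use the loop equations of the gas, a standard tool of the RMT~\cite{Johansson}. Let $v(p)$ be a polynomial that vanishes at $p=0$ and $p=1$, and write $v_i=v(p_i)$. Integration by parts in Eq.~(\ref{eq:gas}) gives
\begin{equation}
 2xS_v+S_f+2\,\overline{\sum_{i<l}\Big(\frac{v_i-v_l}{p_i-p_l}-\frac{v_i+v_l}{p_i+p_l}\Big)}=0,\qquad
 f=\frac{dv}{dp}+v\frac{d}{dp}\ln\frac rp.
\end{equation}
The function $f$ is bounded uniformly in $\eta$. For the monomials $p$, $p^3$, and $p^5$, the doubled pair sum equals $0$, $2(\Sigma_1^2-\Sigma_2)$, and $4(\Sigma_1\Sigma_3-\Sigma_4)$, respectively. Taking $v=p-p^3$ and $v=p^3-p^5$ and using Eq.~(\ref{eq:cov}), we obtain
\begin{equation}
 S_1-S_3=\frac{S_1^2+\mathcal R_1}{x},\qquad S_3-S_5=\frac{2S_1S_3-S_1^2+\mathcal R_2}{x}. \label{eq:loop}
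\end{equation}
The remainders $\mathcal R_{1,2}$ are linear combinations of terms $S_f$ and $I_f$ with uniformly bounded $f$. They are $O(x)$, and all their derivatives are $O(1)$.

Put $\alpha=S_1/x=(1-\bar U)/4$. The first relation in Eq.~(\ref{eq:loop}) gives $S_3/x=\alpha-\alpha^2+O(1/x)$. Differentiating both relations, we find
\begin{align}
 I_3&=(1-2\alpha)I_1+\alpha^2+O(1/x),\\
 I_5&=(1-2\alpha)(I_3+\alpha^2)+2\alpha^2I_1+O(1/x).
\end{align}
The derivatives of $\alpha$ and of the error terms are also $O(1/x)$, so $I_3''=(1-2\alpha)I_1''+O(1/x)$. Substitution into Eq.~(\ref{eq:len}) gives
\begin{align}
 I_1''&=4(1-2\alpha)I_1+4\alpha^2-12I_1^2+O(1/x),\\
 I_1'^2&=4(I_1^2-\alpha^2)(1-2\alpha-2I_1)+O(1/x).
\end{align}
With $I_1=(1-U)/4$, these are Eqs.~(\ref{eq:ode2}) and (\ref{eq:ode1}).

\end{document}
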